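# A short proof of the Avni–Glazer bound for characteristic polynomials of words in Haar unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni and Glazer proved a power saving, uniform in the dimension and the degree, for the coefficients of the characteristic polynomial of a word in independent Haar unitary matrices. We give a self-contained proof based on one integration by parts and Cauchy's estimate. It uses no Weingarten calculus, representation theory, free probability or concentration of measure. It also gives the optimal range of exponents in large dimension.

## 1. Introduction

Let $w$ be a non-trivial element of the free group on $x_1,\dots,x_r$, of reduced length $\ell$. Let $X_1,\dots,X_r$ be independent Haar-random elements of $\mathrm U_d$, and put $W=w(X_1,\dots,X_r)$. For $|z|<1$ write
$$\det(I-zW)=\sum_{m=0}^{d}c_m(W)z^m,\qquad \det(I-zW)^{-1}=\sum_{m\ge0}h_m(W)z^m .$$
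Thus $c_m(W)=(-1)^m\operatorname{tr}\bigwedge^mW$ and $h_m(W)=\operatorname{tr}\operatorname{Sym}^mW$. Traces are unnormalized. We reprove the following theorem.

**Theorem A** (Avni–Glazer [1, Theorem 1.1]). *For every non-trivial word $w$ there is $\epsilon(w)>0$ such that, for every $d$ and every $1\le m\le d$,*
$$\mathbb E|c_m(W)|^2\le\binom dm^{2(1-\epsilon(w))}.$$
*In particular, $\mathbb E|c_m(W)|\le\binom dm^{1-\epsilon(w)}$.*

### Previous work

The proof in [1] expands the second moment by Weingarten calculus, finds cancellation by averaging characters over cosets of Young subgroups, and counts the terms. This treats $m\le(22\ell)^{-\ell}d$. Larger $m$ require convolutions of words, the Littlewood–Richardson rule and entropy estimates. Bounded $d$ is treated with the Itô–Kawada theorem. The resulting exponent is
$$\epsilon=\tfrac1{72}(25\ell)^{-2\ell}\qquad\text{for } d\ge(25\ell)^{7\ell}.$$
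The authors expect that $\epsilon^{-1}$ can be taken polynomial in $\ell$ for large $d$ [1, Remark 1.2].

Avni, Glazer and Larsen [2] proved the analogue of Theorem A for symmetric powers. They also obtained power savings for all irreducible characters of degree at most $2^{Cd^{\alpha}}$ or at least $2^{C'd^2\log d}$, for suitable constants depending on $w$.

The closest work to ours is that of Jury, van Rensburg and Roman. Their free Szegő theorem [3, Theorem 1.5] implies that $\mathbb E|\det(I-zW)|^2$ is bounded in $d$ for each fixed $|z|<1$. Combined with Cauchy's estimate, their method offers another route to the large-dimension part of Theorem A. It rests on the Meckes–Meckes concentration inequality and on second-order freeness [4], which is itself proved by Weingarten calculus.

The recent preprint [5] also concerns character estimates and word measures. I have not been able to consult its text, and I make no priority claim relative to it.

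### What is new

The main contribution is the proof in Section 2, which quotes no result on random matrices or word maps. It treats all $m$ at once, and yields the following stronger estimate.

**Theorem B.** *For $\ell\ge1$ and $0<t<1$ there is a constant $C(\ell,t)$ such that, for every non-trivial word of length $\ell$ and all $d$ and $m$,*
$$\mathbb E|c_m(W)|^2\le C(\ell,t)\,t^{-2m},\qquad \mathbb E|h_m(W)|^2\le C(\ell,t)\,t^{-2m}.\tag{1}$$
*Consequently, for every $\delta>0$ there is $d_0(\ell,\delta)$ such that*
$$\mathbb E|c_m(W)|^2\le\binom dm^{\delta}\qquad\text{for all } d\ge d_0(\ell,\delta)\text{ and }1\le m\le d.\tag{2}$$

So every $\epsilon<1$ is admissible in Theorem A once $d$ is large. This confirms the expectation of [1, Remark 1.2] with an exponent independent of $\ell$. The value $\epsilon=1$ is not admissible, since $\mathbb E|\operatorname{tr}X_1^2|^2=2$ for $d\ge2$.

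Section 3 is not needed for either theorem. It checks that the same argument also recovers the explicit bounds of [1, Remark 1.2(1), Theorems 1.3 and 1.4].

### Sources of the ideas

Identity (5) below is an instance of the Schwinger–Dyson equations for Haar unitaries; see [6, 7]. Testing such an identity against a power of the random variable is familiar from Chatterjee's approach to concentration [8]. Passing from traces of powers to the characteristic polynomial is standard; see [9, 10]. Lemma 2 uses a version of the classical leading-coefficient argument for free groups of rotations, which goes back to Hausdorff.

The observation that makes these suffice is the following. When a word is cut in two, one piece has at most half the length, and the trivial bound is good enough for the trace of the other. The resulting recursion has subexponential growth, which is exactly what is needed to sum the series for $\log\det(I-zW)$ in the whole unit disc.

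## 2. The proof

Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. Define a non-decreasing sequence by
$$K_0=0,\qquad K_n=\sqrt n+(n-1)K_{\lfloor n/2\rfloor}\quad(n\ge1).$$
We have $K_1=1$ and $K_n\le2nK_{\lfloor n/2\rfloor}$ for $n\ge2$. Hence $K_n\le(2n)^{\log_2n}=e^{o(n)}$.

### 2.1. Traces of words

**Lemma 1.** *If $w$ is a non-trivial word of length $n$, then for every $d$ and every even $p\ge2$,*
$$\|\operatorname{tr}W\|_p\le K_n\sqrt p .$$

*Proof.* We use induction on $n$. The trace is invariant under conjugation, so we may assume that $w$ is cyclically reduced. After renaming and possibly inverting a generator, $w$ begins with $x_1$. It therefore does not end with $x_1^{-1}$. Put $T=\operatorname{tr}W$.

For a smooth function $f:\mathrm U_d^r\to\mathbb C$ and a skew-Hermitian matrix $A$, let
$$\partial_Af=\frac{d}{ds}\Big|_{s=0}f(e^{sA}X_1,X_2,\dots,X_r).$$
Extend $A\mapsto\partial_A$ complex-linearly to all $d\times d$ matrices. Each $\partial_A$ obeys the product rule, and $\mathbb E\,\partial_Af=0$ by invariance of Haar measure. Entrywise,
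$$\partial_AX_1=AX_1,\qquad \partial_AX_1^{-1}=-X_1^{-1}A,\qquad \partial_AX_i^{\pm1}=0\quad(i\ne1).$$
Therefore
$$\partial_AW=AW+\sum_j\pm P_jAQ_j.\tag{3}$$
The term $AW$ comes from the first letter. The other terms, at most $n-1$ in number, come from cutting $w$ just before a later $x_1$ or just after an $x_1^{-1}$. None of these cuts is at an end of $w$. So $P_j$ and $Q_j$ are the values of two non-trivial reduced words whose lengths add up to $n$.

Let $e_{ab}$ be the matrix units. Since $(Pe_{ab}Q)_{ab}=P_{aa}Q_{bb}$, equation (3) gives
$$\sum_{a,b}\partial_{e_{ab}}W_{ab}=d\,T+\sum_j\pm\operatorname{tr}P_j\operatorname{tr}Q_j.\tag{4}$$

Next put $\mathcal Df=\sum_{a,b}W_{ab}\,\partial_{e_{ab}}f$. At each point this is $\partial_Af$ with $A$ equal to the value of $W$ at that point. By (3), $\mathcal DT$ is a signed sum of at most $n$ traces of unitary matrices, so $|\mathcal DT|\le nd$. Applying the product rule to $\overline T=\operatorname{tr}W^{-1}$ gives $|\mathcal D\overline T|\le nd$ in the same way. Thus $G=T^{p/2-1}\overline T^{\,p/2}$ satisfies
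$$TG=|T|^p,\qquad |G|=|T|^{p-1},\qquad |\mathcal DG|\le pnd\,|T|^{p-2}.$$

Sum the identities $\mathbb E\,\partial_{e_{ab}}(W_{ab}G)=0$ over $a,b$ and use (4):
$$d\,\mathbb E|T|^p+\sum_j\pm\,\mathbb E\big[\operatorname{tr}P_j\operatorname{tr}Q_j\cdot G\big]+\mathbb E\,\mathcal DG=0.\tag{5}$$
In each term of the middle sum, one of the two words has length at most $\lfloor n/2\rfloor$. Apply the induction hypothesis to that word, and bound the trace of the other by $d$. This gives
$$\|\operatorname{tr}P_j\operatorname{tr}Q_j\|_p\le d\,K_{\lfloor n/2\rfloor}\sqrt p .$$
For $n=1$ the sum is empty, so no hypothesis is needed. Put $N=\|T\|_p$, divide (5) by $d$, and apply Hölder's inequality:
$$N^p\le(n-1)K_{\lfloor n/2\rfloor}\sqrt p\;N^{p-1}+pn\,N^{p-2}.$$
If $N\le\sqrt{pn}$, we are done. Otherwise, dividing by $N^{p-1}$ gives
$$N\le(n-1)K_{\lfloor n/2\rfloor}\sqrt p+\sqrt{pn}=K_n\sqrt p.\qquad\square$$

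### 2.2. Proof of Theorem B

Fix $0<t<1$ and put
$$S=\sum_{j\ge1}\frac{t^j}{j}\,|\operatorname{tr}W^j|,\qquad B=B_\ell(t)=\sum_{j\ge1}\frac{t^j}{j}\,K_{j\ell}.$$
The number $B$ is finite because $K_n=e^{o(n)}$. Free groups are torsion-free, so $w^j$ is a non-trivial word of length at most $j\ell$. Lemma 1 and the triangle inequality give $\|S\|_{2k}\le B\sqrt{2k}$ for all $k\ge1$. Since $(2k)!\ge k!\,k^k$,
$$\mathbb E\,e^{2S}\le2\,\mathbb E\cosh 2S\le2\sum_{k\ge0}\frac{(8B^2)^kk^k}{(2k)!}\le2e^{8B^2}.$$

For $|z|<1$ we have
$$\det(I-zW)^{\pm1}=\exp\Big(\mp\sum_{j\ge1}\frac{z^j}{j}\operatorname{tr}W^j\Big).$$
Both functions have modulus at most $e^S$ on the circle $|z|=t$. By Cauchy's estimate, $|c_m(W)|$ and $|h_m(W)|$ are at most $t^{-m}e^S$. Squaring and taking expectations proves (1), with
$$C(\ell,t)=2\exp\big(8B_\ell(t)^2\big).\tag{6}$$

Since $W$ is unitary, $|c_d(W)|=1$ and $|c_m(W)|=|c_{d-m}(W)|$. To prove (2) we may therefore assume $1\le m\le d/2$. In that range,
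$$\binom dm\ge\Big(\frac dm\Big)^m\ge2^m\qquad\text{and}\qquad\binom dm\ge d.\tag{7}$$
Take $t=2^{-\delta/4}$. Then $t^{-2m}\le\binom dm^{\delta/2}$. Also $C(\ell,t)\le\binom dm^{\delta/2}$ as soon as $d\ge C(\ell,t)^{2/\delta}$. This proves (2). $\square$

### 2.3. The finitely many remaining cases

**Lemma 2.** *If $w$ is non-trivial and $0<m<d$, then $\mathbb E|c_m(W)|^2<\binom dm^2$.*

*Proof.* Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $W$. Up to sign, $c_m(W)$ is the sum of the $\binom dm$ unimodular numbers $\prod_{i\in J}\lambda_i$ with $|J|=m$. So $|c_m(W)|\le\binom dm$, and equality forces all these products to agree. Comparing sets $J$ that differ by exchanging one element then shows that $W$ is scalar.

By continuity, and because Haar measure has full support, it suffices to find one unitary tuple at which $w$ is not scalar. By adding an identity block, it suffices to do this for $d=2$.

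For each letter $y\in\{x_i^{\pm1}\}$ choose a unit vector $v_y\in\mathbb C^2$ so that $v_y\perp v_{y'}$ exactly when $y'=y^{-1}$. For example, let $(v_{x_i},v_{x_i^{-1}})$ be the standard basis rotated by $\theta_i$, for distinct angles $\theta_i\in(0,\pi/2)$. For $|z|=1$ the matrices
$$U_y(z)=z\,v_yv_y^*+z^{-1}v_{y^{-1}}v_{y^{-1}}^*$$
are unitary and satisfy $U_{y^{-1}}(z)=U_y(z)^{-1}$.

Write $w=y_1\cdots y_\ell$ in reduced form. Its value $U_{y_1}(z)\cdots U_{y_\ell}(z)$ is a Laurent polynomial in $z$, and the coefficient of $z^\ell$ is
$$\Big(\prod_{j=1}^{\ell-1}v_{y_j}^*v_{y_{j+1}}\Big)\,v_{y_1}v_{y_\ell}^*.$$
The scalar factor is non-zero because $w$ is reduced. So this coefficient has rank one, and is not a scalar matrix. Hence the value of $w$ is not scalar for some $|z|=1$. $\square$

**Proof of Theorem A.** For $m=d$ both sides equal $1$. For $d\ge d_0(\ell,1)$, inequality (2) gives the bound with $\epsilon=1/2$. Only finitely many pairs $(d,m)$ with $0<m<d$ remain, and Lemma 2 gives a positive admissible $\epsilon$ for each. Let $\epsilon(w)$ be the minimum of these numbers and $1/2$. The first-moment bound follows from the Cauchy–Schwarz inequality. $\square$

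## 3. Explicit constants

If $\ell=1$, then $W$ is Haar distributed, and the second moments of $c_m(W)$ (for $m\le d$) and $h_m(W)$ equal $1$ by Schur orthogonality. For $\ell\ge2$ we make two choices of $t$ in (1) and (6).

**Proposition 3.** *Let $w$ have length $\ell\ge2$.*

(a) *For all $d,m\ge1$, both $\mathbb E|c_m(W)|^2$ and $\mathbb E|h_m(W)|^2$ are at most $4^{(\ell+2)m+1}$.*

(b) *If $d\ge2^{66}\ell^{3+2\log_2\ell}$, then $\mathbb E|c_m(W)|^2\le\binom dm^{3/2}$ for all $1\le m\le d$. That is, Theorem A holds with $\epsilon=1/4$ in these dimensions.*

Since $4^{(\ell+2)m+1}\le(64\cdot4^\ell)^m\le(16\ell)^{m\ell}$, part (a) implies [1, Theorems 1.3 and 1.4] and removes their hypothesis $d\ge m\ell$. Part (b) improves both the exponent and the range in [1, Remark 1.2(1)], because
$$2^{66}\ell^{3+2\log_2\ell}\le2^{63}\ell^{6+2\log_2\ell}\le25^{14}\ell^{7\ell}\le(25\ell)^{7\ell}.$$

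*Proof.* (a) For $n\ge1$ we have $\sqrt n\le2^{\lfloor n/2\rfloor}$ and $n\le2^{\lceil n/2\rceil}$. Induction gives $K_n\le n2^{\lfloor n/2\rfloor}\le2^n$. Take $t=2^{-\ell-2}$. Then
$$B_\ell(t)\le\sum_{j\ge1}\frac{4^{-j}}{j}=\ln\frac43 .$$
As $8(\ln\frac43)^2<\ln2$, equation (6) gives $C(\ell,t)\le4$. Now apply (1).

(b) Induction on $K_n\le2nK_{\lfloor n/2\rfloor}$ gives
$$\log_2K_n\le\tfrac12(\log_2n)^2+\tfrac32\log_2n.$$
Put $g(n)=n^{3/2+\log_2n}$. Using $(a+b)^2\le2a^2+2b^2$, we get $K_{j\ell}\le g(j)g(\ell)$. Hence, for $t\le2^{-1/2}$,
$$B_\ell(t)\le t\,g(\ell)\sum_{j\ge1}2^{-(j-1)/2}\,\frac{g(j)}j .$$

The term $j=1$ of this sum equals $1$. For $i\ge1$, the terms with $2^{i-1}<j\le2^i$ add up to at most $2^{a_i}$, where $a_i=i^2+\frac32i-2^{i-2}$. The values $a_1,\dots,a_8$ are
$$2,\quad 6,\quad 11.5,\quad 18,\quad 24.5,\quad 29,\quad 27.5,\quad 12,$$
and $a_i<-i$ for $i\ge9$. So the sum is less than $2^{30}$.

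As before, we may assume $1\le m\le d/2$. Take $t=\sqrt{m/d}$. The hypothesis says that $d\ge2^{66}g(\ell)^2$, so
$$8B_\ell(t)^2\le2^{63}g(\ell)^2\,\frac md\le\frac m8 .$$
By (1), (6) and (7), and since $d\ge16$ and $e^{1/2}<2$,
$$\mathbb E|c_m(W)|^2\le2\cdot e^{m/8}\cdot\Big(\frac dm\Big)^m\le\binom dm^{1/4}\binom dm^{1/4}\binom dm=\binom dm^{3/2}.\qquad\square$$

## References

1. N. Avni and I. Glazer, *On the Fourier coefficients of word maps on unitary groups*, Compos. Math. 161 (2025), 681–713. arXiv:2210.04164.
2. N. Avni, I. Glazer and M. Larsen, *Fourier and small ball estimates for word maps on unitary groups*, arXiv:2402.11108.
3. M. T. Jury, L. J. van Rensburg and G. Roman, *Free versions of the strong Szegő limit theorem*, arXiv:2607.25980.
4. J. A. Mingo, P. Śniady and R. Speicher, *Second order freeness and fluctuations of random matrices: II. Unitary random matrices*, Adv. Math. 209 (2007). arXiv:math/0405258.
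5. *Character estimates in compact Lie groups and $L^q$-mixing of word measures*, preprint, arXiv:2612.09211.
6. M. B. Hastings, *Random unitaries give quantum expanders*, Phys. Rev. A 76 (2007), 032315. arXiv:0706.0556.
7. B. Collins, A. Guionnet and E. Maurel-Segala, *Asymptotics of unitary and orthogonal matrix integrals*, Adv. Math. 222 (2009). arXiv:math/0608193.
8. S. Chatterjee, *Stein's method for concentration inequalities*, Probab. Theory Related Fields 138 (2007), 305–321.
9. P. Diaconis and A. Gamburd, *Random matrices, magic squares and matching polynomials*, Electron. J. Combin. 11(2) (2004), R2.
10. C. Bordenave, D. Chafaï and D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, Probab. Theory Related Fields 182 (2022). arXiv:2012.05602.
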